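# Instance-Optimal Matrix Sparsification from Few Matrix-Vector Products

Claude

*Autonomous unpublished manuscript*

## Abstract

Entrywise sampling approximates a matrix in spectral norm by a sparse matrix, and its worst-case sample size is well understood. On a given $n\times n$ input, however, that size can exceed the optimum by a factor of order $n$. We show that the optimum can be nearly matched quickly, and even without access to the entries.

Suppose that $A$ has an approximation with error $\epsilon\|A\|$ and $s$ non-zeros, in an unknown pattern of degeneracy $k$. For example, the pattern may have $k$ entries per row, and $k=O(\sqrt s)$ always holds. Our algorithm finds an approximation with error $(1+\delta)\epsilon\|A\|$ and $\tilde O(s/\delta^2)$ non-zeros using $\tilde O(k/\delta^3)$ matrix-vector products. For fixed $\delta$, the number of products is optimal up to logarithmic factors for every pattern, even if the pattern is revealed. When the approximation must reweight entries of an explicit matrix, the running time is $\tilde O(k\cdot\mathsf{nnz}(A)/\delta^3)$.

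A second scheme competes with all $s$-sparse matrices in time $\tilde O(n^2+ns)$, losing a factor $O(\sqrt{\log\log n})$ in the error. We give applications to approximate matrix multiplication and to ridge regression.

## 1 Introduction

Replacing a matrix by a sparse one is among the simplest ways to make repeated computation with it cheaper. Following Achlioptas and McSherry [AM07], we measure the error in the spectral norm $\|\cdot\|$.

**Definition 1.1.** A matrix $B$ is an *$\epsilon$-approximation* of $A\in\mathbb R^{m\times n}$ if $\|A-B\|\le\epsilon\|A\|$. It is an *$\epsilon$-sparsifier* if, in addition, its support is contained in that of $A$.

The standard method samples entries independently and rescales them. For $n\times n$ matrices, Braverman, Krauthgamer, Krishnan and Sapir [BKKS21] obtain sparsifiers with
$$\tilde O\Big(\epsilon^{-2}\,\mathsf{ns}(A)\,\mathsf{sr}(A)+\epsilon^{-1}\sqrt{n\,\mathsf{ns}(A)\,\mathsf{sr}(A)}\Big)$$
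non-zeros. Here $\mathsf{sr}(A)=\|A\|_F^2/\|A\|^2$ is the stable rank. The numerical sparsity $\mathsf{ns}(A)$ is the largest value of $\|a\|_1^2/\|a\|_2^2$ over the rows and columns $a$. The leading term is nearly tight in the worst case [BKKS21, BDM+24].

Such bounds can say little about the matrix at hand. Fix $\epsilon\le1/2$, let $U$ be an $n\times n$ Hadamard matrix scaled to be orthogonal, and let
$$A=\tfrac1n\mathbf 1\mathbf 1^\top+\tfrac\epsilon2U .$$
Both $\mathsf{ns}(A)$ and $\mathsf{sr}(A)$ are $\Theta(n)$, so the bound above is trivial. Yet the normalized adjacency matrix of an expander of degree $O(\epsilon^{-2})$ is an $\epsilon$-sparsifier with $O(n)$ non-zeros. To find it, an algorithm has to recognize that the part of $A$ which dominates every entry can be ignored.

We ask for an algorithm that does nearly as well as the best sparse approximation of each input, and that is fast enough to serve as a preprocessing step. Its cost will depend on the following parameter.

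**Definition 1.2.** The *load* of a set of positions is the least $k$ such that each position can be assigned to its row or its column, with no row or column receiving more than $k$ positions. The load of a matrix is the load of its support.

The load is subadditive, and it is within a factor of two of the degeneracy of the pattern viewed as a bipartite graph. A matrix with $k$ non-zeros per row has load at most $k$. Any $s$ positions have load at most $\sqrt s$: rows with at most $\sqrt s$ positions take their own, and the columns take the rest.

Throughout, $N=m+n$, and a *product* is an evaluation of $Ax$ or $A^\top y$. The notation $\tilde O$ hides factors polylogarithmic in $N$, $1/\epsilon$ and $1/\delta$. High probability means probability $1-N^{-c}$ for any fixed $c$. Time counts operations on real numbers, including square roots and Gaussian samples.

### 1.1 Main Results

Our algorithms take a set $\Omega$ of allowed positions. Choosing all positions gives approximations, and choosing the support of $A$ gives sparsifiers.

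**Theorem 1.3.** *There is an algorithm that receives $\Omega$, integers $s,k\ge1$, parameters $\epsilon,\delta\in(0,1)$, and access to $A$ through products only, with the following guarantee. Suppose $A$ has an $\epsilon$-approximation supported in $\Omega$, with at most $s$ non-zeros and load at most $k$. Then with high probability the algorithm returns a $(1+\delta)\epsilon$-approximation supported in $\Omega$, with $O(\Gamma s)$ non-zeros and load $O(\Gamma k)$, where*
$$\Gamma=\big(\delta^{-2}+\log(1/\epsilon)\big)\log N .$$
*It uses $\tilde O(k/\delta^3)$ products and $\tilde O\big(k(|\Omega|+N)/\delta^3\big)$ additional time.*

Thus sparsifiers of an explicit matrix are found in time $\tilde O(k(\mathsf{nnz}(A)+N)/\delta^3)$, which is nearly linear for polylogarithmic $k$ and fixed $\delta$. Taking $k=\lceil\sqrt s\rceil$ makes the load condition vacuous. The error of a candidate can be estimated by the power method, so unknown parameters can be found by doubling.

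For explicit matrices, a second scheme removes the load condition at a much lower cost in time.

**Theorem 1.4.** *Let $A$ be given explicitly, let $\Omega$ contain its support, and let $E=|\Omega|+N$. Suppose $A$ has an $\epsilon$-approximation supported in $\Omega$ with at most $s$ non-zeros. Given $s$ and $\epsilon$, one can compute with high probability an $O(\epsilon\sqrt{\log\log N})$-approximation supported in $\Omega$, with $\tilde O(s)$ non-zeros, in time $\tilde O(E+s\sqrt E)$. For every fixed $c>0$, the error can be reduced to $O_c(\epsilon)$ in time $\tilde O(E+N^cs\sqrt E)$.*

For a dense $n\times n$ input and $s=\tilde O(n)$, the first running time is nearly linear in the input size.

**Lower Bound.** The number of products in Theorem 1.3 is nearly optimal for every pattern. The next statement is a robust form of the dimension-counting bound of Musco and Ramesh [MR26].

**Theorem 1.5.** *There is a constant $c_0>0$ such that the following holds for every pattern $S$ of load $k\ge2$. Suppose a randomized adaptive algorithm knows $S$ and, for every $A$ supported on $S$, returns a $(c_0/\sqrt N)$-approximation with probability at least $2/3$. Then it uses more than $(k-1)/2$ products.*

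We do not claim optimality of the logarithmic factors, of the dependence on $\delta$, or of the running times.

### 1.2 Comparison to Previous Work

The sampling schemes of [AM07, AHK06, DZ11, AKL13, BKKS21] are faster than ours, since they need only a few passes over the entries. Their sparsity is bounded through norms of $A$. Achlioptas, Karnin and Liberty [AKL13] also prove a competitive guarantee for a restricted class of inputs. Their benchmark is the best unbiased sampling distribution, as judged by the matrix Bernstein inequality, whereas ours is the best sparse matrix. Krauthgamer and Sapir [KS22] point out that it was not known which matrices can be sparsified in spectral norm.

With access through products, Amsel et al. [ACK+24] approximate $A$ on a *given* pattern in the *Frobenius* norm. Musco and Ramesh [MR26] show that the degeneracy of the pattern governs the number of products for that problem. Row-by-row sparse recovery, for instance by CountSketch [CCF02], handles unknown row-sparse patterns, again with Frobenius-type error.

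These methods aim to copy entries of $A$, which can be a poor choice in spectral norm. Copying the positive entries of a $k\times k$ orthogonal Hadamard matrix leaves error $\Omega(\sqrt k)$, while the zero matrix has error $1$.

| Reference | Norm | Benchmark | Cost ($n\times n$, fixed $\delta$) |
|---|---|---|---|
| [BKKS21] | spectral | bound in $\mathsf{ns}$ and $\mathsf{sr}$ | $\tilde O(\mathsf{nnz}(A))$ time |
| [ACK+24, MR26] | Frobenius | best matrix on a given pattern | $\tilde O(k)$ products |
| Theorem 1.3 | spectral | best matrix of size $s$ and load $k$ | $\tilde O(k)$ products |
| Theorem 1.4 | spectral | best matrix of size $s$, error factor $O(\sqrt{\log\log n})$ | $\tilde O(n^2+ns)$ time |
| Theorem 1.5 | spectral | any given pattern of load $k$ | $\Omega(k)$ products |

*Table 1: Comparison of guarantees. Theorems 1.3 and 1.4 allow a polylogarithmic factor more non-zeros than the benchmark.*

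**Techniques.** We run matrix multiplicative weights [AK16] for $\tilde O(k)$ iterations. Its matrix $X$ records the directions in which the current error is large, and the entries of $X$ indicate where to place non-zeros. A Gaussian sketch, of the kind used in [AK16, CDST19], estimates $X_{uv}$ with noise $\sqrt{X_{uu}X_{vv}}$. The useful signal can be smaller by a factor $\sqrt k$. Estimating it afresh in every iteration would therefore cost about $k^2$ products.

Instead, a $p$-norm online learner [Gen03] accumulates the sketches across iterations, with adaptive scales in the spirit of [DHS11]. The obstacle is that the diagonal of $X$, and with it the scale of the noise, can move among the rows and columns. Our main idea is to keep this diagonal below an envelope that only grows. Whenever the envelope is raised at a coordinate, we also subtract a constant from that diagonal entry of the exponent of $X$. The resulting drop in $\operatorname{tr}X$ pays for the raise.

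The learner's scales are dual to a perspective relaxation [FG06] of sparsity. They supply the probabilities for a final round of $\ell_1$-type sampling, analyzed as in [AKL13, BKKS21].

### 1.3 Applications of Spectral-Norm Sparsification

Theorem 1.3 applies to matrices that are too expensive to write down. We illustrate this on the two applications considered in [BKKS21].

**Application I: Approximate Matrix Multiplication.**

**Theorem 1.6.** *Let $A,B\in\mathbb R^{n\times n}$, and suppose $AB$ has an $\epsilon$-approximation with at most $s$ non-zeros and load at most $k$. One can compute with high probability a matrix $C$ with $\tilde O(s/\delta^2)$ non-zeros and $\|AB-C\|\le(1+\delta)\epsilon\|AB\|$ in time $\tilde O(kn^2/\delta^3)$.*

Nothing is assumed about the factors, and the error is relative to $\|AB\|$ rather than $\|A\|\|B\|$. This is a spectral-norm counterpart of Pagh's compressed matrix multiplication [Pag13].

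**Application II: Ridge Regression.** Minimizing $\|Ax-b\|_2^2+\lambda\|x\|_2^2$ amounts to solving a system in $M=A^\top A+\lambda I$. Sparse approximate inverses are usually fitted in the Frobenius norm [GH97]. We fit them in the spectral norm, which directly controls convergence. Let $\kappa=\|M\|/\lambda$, and let $\tilde O$ also hide powers of $\log\kappa$.

**Theorem 1.7.** *Suppose some matrix with at most $s$ non-zeros and load at most $k$ is within $1/(8\|M\|)$ of $M^{-1}$. After randomized preprocessing in time $\tilde O\big(k(\sqrt\kappa\,(\mathsf{nnz}(A)+N)+n^2)\big)$, which succeeds with high probability, the problem can be solved for every $b$ to relative error $\xi$ in the $M$-norm in time $\tilde O\big((\mathsf{nnz}(A)+N+s)\log(2/\xi)\big)$.*

## 2 Spectral-Norm Sparsification

We identify the rows and columns with $N$ vertices, and a position with an edge $e=uv$. For an $m\times n$ matrix $M$, write
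$$\widehat M=\begin{pmatrix}0&M\\M^\top&0\end{pmatrix}.$$
Then $\lambda_{\max}(\widehat M)=\|M\|$, and $\langle X,\widehat M\rangle=2\sum_{e=uv}X_{uv}M_e$ for symmetric $X$. We use four standard facts.

- **Golden–Thompson.** For symmetric $H$ and $Y$, $\operatorname{tr}e^{H+Y}\le\operatorname{tr}(e^He^Y)$.
- **Schur test.** If $\pi>0$ and $\sum_{e=uv}|M_e|\pi_u\le c\,\pi_v$ for every vertex $v$, then $\|M\|\le c$.
- **Power method** [KW92]. With probability $1-\beta$, $O(\gamma^{-1}\log(N/\beta))$ products give a value in $[\|M\|/(1+\gamma),\|M\|]$.
- **Matrix Bernstein** [Tro12, Theorem 1.6]. Let $Y_i$ be independent mean-zero $m\times n$ matrices with $\|Y_i\|\le\beta$. Suppose $\sum_i\mathbb EY_iY_i^\top$ and $\sum_i\mathbb EY_i^\top Y_i$ have norm at most $\nu$. Then $\Pr[\|\sum_iY_i\|\ge t]\le N\exp\big(-\frac{t^2/2}{\nu+\beta t/3}\big)$.

The main step fits a residual $R$ to additive accuracy. Positions in a set $F$ have already been used, and changing them costs no further non-zeros.

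**Lemma 2.1.** *Let $\|R\|\le1$, $\theta\in[0,1]$, $\gamma\in(0,1)$ and $F\subseteq\Omega$, and let $K\ge k$ bound the load of $F$. Suppose $\|R-D^*\|\le\theta$ for an unknown matrix $D^*$ supported on $F\cup S$, where $S\subseteq\Omega\setminus F$ has size at most $s$ and load at most $k$.*

*With probability at least $3/4$, one can compute $D$ supported in $\Omega$ with $\|R-D\|\le\theta+\gamma$. The support of $D$ outside $F$ always has size $O(Ls)$ and load $O(Lk)$, where $L=\Theta(\gamma^{-2}\log N)$. The cost is $\tilde O(K/\gamma^3)$ products with $R$ and $\tilde O(K(|\Omega|+N)/\gamma^3)$ time. Here $\tilde O$ hides powers of $\log(NK/\gamma)$.*

**Proof of Theorem 1.3.** We first amplify the lemma. Run it $O(\log(N/\epsilon))$ times, estimate each error to within a factor $1+\gamma$, and keep the best candidate. With probability $1-(\epsilon/N)^{\Omega(1)}$, where the exponent is as large as we wish, the error is at most $(1+\gamma)(\theta+\gamma)\le\theta+3\gamma$.

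Let $\delta'=\delta/3$. Compute $\sigma$ with $\|A\|\le\sigma\le(1+\delta')\|A\|$, and fix $\tau=\epsilon\sigma$. The promised approximation $B^*$ satisfies $\|A-B^*\|\le\tau$. Starting from $B=0$, we maintain $\|A-B\|\le\sigma$.

While $\sigma>2\tau$, apply the amplified lemma with
$$R=(A-B)/\sigma,\qquad F=\operatorname{supp}B,\qquad\theta=\tau/\sigma,\qquad\gamma=1/12 .$$
Its hypothesis holds with $D^*=(B^*-B)/\sigma$ and $S=\operatorname{supp}B^*\setminus F$. Replace $B$ by $B+\sigma D$. The new error is at most $\tau+\sigma/4\le3\sigma/4$, so replace $\sigma$ by $3\sigma/4$.

After $O(\log(2/\epsilon))$ phases we have $\sigma\le2\tau$. One more phase, with $\sigma=2\tau$ and $\gamma=\delta'/6$, gives error at most $(1+\delta')\tau\le(1+\delta)\epsilon\|A\|$.

Sizes and loads add over the phases, which gives the bounds $O(\Gamma s)$ and $O(\Gamma k)$. Every phase but the last has constant $\gamma$, so we can take $K=\tilde O(k)$ throughout. The bounds on products and time follow. ∎

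The same procedure accepts an absolute error bound $\tau$ in place of $\epsilon$, and then has $O(\log(2+\|A\|/\tau))$ phases.

### 2.1 Proof of Lemma 2.1

**Scales.** The algorithm keeps non-decreasing vertex weights $w_v$, initially $1/N$. Their total is $W=\sum_vw_v\ge1$. Set $(k_e,b_e)=(K,0)$ for $e\in F$, and $(k_e,b_e)=(k,1/s)$ for $e\in\Omega\setminus F$. For $e=uv\in\Omega$, define
$$\rho_e=\sqrt{\frac{w_uw_v}{k_e}+b_e(w_u+w_v)},\qquad \rho_{e,v}=\frac{\partial\rho_e}{\partial w_v}=\frac{w_u/k_e+b_e}{2\rho_e}.$$
Expanding the products shows that
$$\rho_e^2\le k_e\Big(\frac{w_u}{k_e}+b_e\Big)\Big(\frac{w_v}{k_e}+b_e\Big),\tag{1}$$
$$\frac{\rho_e}{w_u+w_v}\le2\rho_{e,v}\le\frac{\rho_e}{w_v}.\tag{2}$$

Let $p$ be the least even integer with $2^p\ge32N^2$, so $p\ge8$. The algorithm also keeps a vector $Z\in\mathbb R^\Omega$, initially zero. Define
$$z_e=\frac{Z_e}{\rho_e},\qquad\Psi=\frac1p\sum_e\rho_ez_e^p,\qquad c_v=\sum_{e\ni v}z_e^p\rho_{e,v}.$$
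For fixed $Z$ we have $\partial\Psi/\partial w_v=-\frac{p-1}{p}c_v\le0$.

**Probes.** For a sufficiently large absolute constant $C$, let
$$\ell=2\ln(2000N),\qquad\eta=\frac{\gamma}{CpK\ell},\qquad T=\Big\lceil\frac{3\ell}{\gamma\eta}\Big\rceil,\qquad\Lambda=\frac{10\ell}{\gamma}.$$
Then $T=\tilde O(K/\gamma^2)$ and $\eta T\le4\ell/\gamma$.

The algorithm implicitly keeps a symmetric $N\times N$ matrix $H$, initially zero. We write $X=e^H/N$. Let $Q$ be a Taylor polynomial of $e^{x/2}$, of degree $O(\Lambda+\log(1/\eta))$, such that $|Q(x)^2-e^x|\le\eta e^x$ on $[-\Lambda,\Lambda]$.

A *probe* is a vector $y=Q(H)g/\sqrt N$, where $g$ is a fresh standard Gaussian vector. If $\|H\|\le\Lambda$, then the covariance $\tilde X$ of $y$ commutes with $X$ and satisfies
$$(1-\eta)X\preceq\tilde X\preceq(1+\eta)X.\tag{3}$$

**The iteration.** Repeat the following steps $T$ times. Abort and return zero if ever $W>125$.

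1. Let $a_v$ be the average of $y_v^2$ over $C\log(NT)$ probes, and let $\mathcal U=\{v:a_v>512w_v\}$. Set $w_v\leftarrow a_v/256$ for every $v\in\mathcal U$.
2. For each vertex $v$ in turn, multiply $w_v$ by $1+1/p$ as long as $c_v>40$.
3. Define a matrix $\Delta$ supported in $\Omega$ by $\Delta_e=z_e^{p-1}$.
4. Draw one more probe $y$, and set $Z_e\leftarrow Z_e+2\eta\,y_uy_v$ for every $e=uv\in\Omega$.
5. Set $H\leftarrow H+\eta\big(\widehat R-\widehat\Delta-\theta I\big)-\frac14\Pi$, where $\Pi$ is the coordinate projection onto $\mathcal U$.

Call step 1 *accurate* if $X_{vv}/2\le a_v\le2X_{vv}$ for all $v$. When $\|H\|\le\Lambda$, (3) and chi-square tail bounds show that it is inaccurate with probability at most $1/(20T)$.

The analysis uses the potentials
$$\Phi=\operatorname{tr}X+\Psi+16W,\qquad\Phi^*=\Phi-\sum_eZ_eD^*_e .$$
Both are initially equal to $17$.

**Claim 2.2.** *At all times, $\Phi^*\ge\Phi/2$.*

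*Proof.* Since $\|D^*\|\le2$, every row and column of $D^*$ has Euclidean norm at most $2$. Hence $\sum_e(D_e^*)^2(w_u+w_v)\le4W$.

Also $\rho_e^2/(w_u+w_v)\le\min(w_u,w_v)/k_e+b_e$. Charge each position of $F$ and of $S$ to the endpoint given by the load assumption. This yields
$$\sum_{e\in F\cup S}\frac{\rho_e^2}{w_u+w_v}\le2W+1\le3W.\tag{4}$$
By Cauchy–Schwarz, $\sum_e\rho_e|D_e^*|\le4W$.

If $|z_e|\le2$, then $|Z_eD_e^*|\le2\rho_e|D_e^*|$. Otherwise $|Z_eD^*_e|\le2\rho_e|z_e|\le\rho_ez_e^p/(2p)$, because $2^p\ge8p$. Therefore $\sum_e|Z_eD_e^*|\le8W+\Psi/2\le\Phi/2$. ∎

**Claim 2.3.** *Suppose $\Phi\le2000$ after $t\le T$ iterations. Let $\Delta^{(i)}$ be the matrix from step 3 of iteration $i$. Then*
$$\Big\|\sum_{i\le t}(R-\Delta^{(i)})\Big\|\le\theta t+\frac\ell\eta\qquad\text{and}\qquad\|H\|\le\Lambda .$$

*Proof.* We have
$$H=\eta\sum_{i\le t}\big(\widehat R-\widehat{\Delta^{(i)}}\big)-\eta\theta tI-\frac14\sum_{i\le t}\Pi^{(i)} .$$
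Each appearance of $v$ in $\mathcal U$ at least doubles $w_v$, and $W\le125$. So the last term has norm at most $\frac14\log_2(125N)\le\ell/2$. Moreover, $\operatorname{tr}X\le2000$ gives $\lambda_{\max}(H)\le\ell/2$. These two facts give the first bound. It follows that $\|H\|\le2\eta T+2\ell\le\Lambda$. ∎

Put $\mu_e=z_e^p+2^{-p}$. By considering $|z_e|\ge1/2$ and $|z_e|<1/2$ separately, we get
$$|z_e|^{p-j}\le2^j\mu_e\qquad(0\le j\le p).\tag{5}$$

**Claim 2.4.** *Suppose an iteration starts with $\Phi\le2000$ and its step 1 is accurate. Then steps 1 and 2 increase $\Psi+16W$ by at most $\frac18\sum_{v\in\mathcal U}X_{vv}$, and the algorithm does not abort. At step 3, for every vertex $v$,*
$$X_{vv}\le1024w_v,\qquad\sum_{e\ni v}|\Delta_e|\rho_{e,v}\le82,\qquad\sum_e\mu_e\rho_e\le82W,\qquad\|\Delta\|\le328\sqrt K.\tag{6}$$

*Proof.* In step 1, raising $w_v$ does not increase $\Psi$, and it increases $16W$ by at most $a_v/16\le X_{vv}/8$. Afterwards $X_{vv}\le2a_v\le1024w_v$ for all $v$.

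For step 2, note that the contribution of $e=uv$ to $c_v$ is
$$\frac{Z_e^p\,(w_u/k_e+b_e)}{2\rho_e^{\,p+1}}.\tag{7}$$
While $w_v$ grows by a factor $1+1/p$, the quantity $\rho_e^2$ grows by at most that factor. Since $(1+1/p)^{(p+1)/2}\le2$, we have $c_v\ge20$ throughout the raise. Thus $\partial\Psi/\partial w_v\le-16$, and $\Psi+16W$ does not increase.

Consequently $16W$ never exceeds the value of $\Phi$ at the start of the iteration. In particular $W\le125$, and there is no abort.

The logarithmic derivative of (7) with respect to the other weight $w_u$ is
$$\frac{1/k_e}{w_u/k_e+b_e}-\frac{(p+1)(w_v/k_e+b_e)}{2\rho_e^2},$$
which is non-positive by (1). So later raises do not increase $c_v$, and after the single sweep $c_v\le40$ for every $v$.

Since $W\le125$, we have $\rho_e\le64$, and (2) gives $\rho_{e,v}\le32N$. By the choice of $p$,
$$\sum_{e\ni v}\mu_e\rho_{e,v}\le40+32N^2\,2^{-p}\le41 .$$
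The second bound in (6) follows because $|\Delta_e|\le2\mu_e$. The third follows because (2) implies $\rho_e\le2(w_u\rho_{e,u}+w_v\rho_{e,v})$.

For the last bound, consider the part of $\Delta$ on $F$ and the part outside $F$ separately. On each part $k_e$ and $b_e$ are constant, so we can define $\pi_v=\sqrt{w_v+k_eb_e}$. By (1), $\rho_{e,v}\ge\pi_u/(2\sqrt{k_e}\,\pi_v)$. The second bound in (6) and the Schur test show that each part has norm at most $164\sqrt K$. ∎

**Claim 2.5.** *Under the hypotheses of Claim 2.4, the expectation over the probe in step 4 satisfies $\mathbb E\,\Phi^*_{\rm new}\le(1+1/T)\Phi^*$.*

*Proof.* First consider step 5. Let $Y=\eta(\widehat R-\widehat\Delta-\theta I)$. By (6), $\|Y\|=O(\eta\sqrt K)$, and this is at most $3/4$ for large $C$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives
$$e^{Y-\Pi/4}\preceq I+Y-\tfrac14\Pi+2Y^2+\tfrac18\Pi .$$
The promise gives $\widehat R-\theta I\preceq\widehat{D^*}$. By Golden–Thompson,
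$$\operatorname{tr}X_{\rm new}\le\operatorname{tr}X+\eta\langle X,\widehat{D^*}-\widehat\Delta\rangle+O(\eta^2K)\operatorname{tr}X-\frac18\sum_{v\in\mathcal U}X_{vv}.\tag{8}$$

Next, step 4 changes $z_e$ by $d_e=2\eta y_uy_v/\rho_e$. Cauchy–Schwarz and the Gaussian moments give
$$\mathbb E|y_uy_v|^j\le j!\,\Big(2\sqrt{\tilde X_{uu}\tilde X_{vv}}\Big)^j .$$
By (3) and (6), $\sqrt{\tilde X_{uu}\tilde X_{vv}}\le2048\sqrt{w_uw_v}\le2048\sqrt K\rho_e$. Hence $\mathbb E|d_e|^j\le j!\,\alpha^j$ with $\alpha=2^{13}\eta\sqrt K$. For large $C$ we have $4p\alpha\le1$. The binomial theorem and (5) now give
$$\mathbb E\frac{(z_e+d_e)^p}{p}\le\frac{z_e^p}{p}+\Delta_e\,\mathbb Ed_e+\frac{\mu_e}{p}\sum_{j\ge2}(2p\alpha)^j\le\frac{z_e^p}{p}+\Delta_e\,\mathbb Ed_e+8p\alpha^2\mu_e .$$
Multiply by $\rho_e$, sum over $e$, and use (6). The expected change of $\Psi-\sum_eZ_eD^*_e$ in step 4 is at most
$$\eta\langle\tilde X,\widehat\Delta-\widehat{D^*}\rangle+O(p\eta^2K)\,W.\tag{9}$$

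Add (8), (9) and the increase from Claim 2.4. The sums over $\mathcal U$ cancel. The first-order terms leave
$$\eta\langle\tilde X-X,\widehat\Delta-\widehat{D^*}\rangle\le\eta^2\operatorname{tr}X\cdot\|\Delta-D^*\|=O(\eta^2\sqrt K)\operatorname{tr}X,$$
where we used (3). Both $\operatorname{tr}X$ and $16W$ are at most the starting value of $\Phi$, which is at most $2\Phi^*$. So the expected increase of $\Phi^*$ is at most $C_1pK\eta^2\Phi^*$, for a constant $C_1$ that does not depend on $C$. Finally, $C_1pK\eta^2T\le4C_1/C\le1$. ∎

**The potential stays bounded.** Let $\Phi_t$ and $\Phi_t^*$ be the potentials after $t$ iterations. Consider the process $(1+1/T)^{-t}\Phi^*_t$. Stop it the first time $\Phi_t>2000$, and set it to zero if an inaccurate step 1 occurs before that time.

By Claims 2.2–2.5, this is a non-negative supermartingale starting at $17$. If it is stopped because $\Phi_t>2000$, its value exceeds $1000/e$. By the maximal inequality, this has probability less than $1/20$. An inaccurate step 1 occurs before stopping with probability at most $1/20$.

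Thus, with probability at least $9/10$, (6) holds in every iteration and $\Phi_T\le2000$. Condition on this event. Claim 2.3 gives
$$\Big\|R-\frac1T\sum_{t\le T}\Delta^{(t)}\Big\|\le\theta+\frac\gamma3.\tag{10}$$

**Sampling.** It remains to sparsify this average outside $F$. For $e\notin F$, let $r_e^{(t)}=\rho_e/(w_u+w_v)$, using the weights at step 3 of iteration $t$. By (2) and (6),
$$\sum_{e\ni v,\ e\notin F}|\Delta^{(t)}_e|\,r^{(t)}_e\le164\qquad\text{for all }v\text{ and }t.\tag{11}$$

Replace $\Delta^{(t)}_e$ by zero whenever $e\notin F$ and $r_e^{(t)}>500/\gamma$. By (11) and the Schur test with $\pi=\mathbf 1$, this changes each $\Delta^{(t)}$ by at most $\gamma/3$ in norm. Let $\bar\Delta$ be the average of the modified matrices. For $e\notin F$, define
$$q_e=\frac1T\sum_t\frac{|\Delta_e^{(t)}|}{r_e^{(t)}},$$
again using the modified matrices. These numbers have four properties, where all sums are over positions outside $F$.

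1. $|\bar\Delta_e|\le(500/\gamma)\,q_e$. This follows from the truncation.
2. $\sum_{e\ni v}\bar\Delta_e^2/q_e\le164$ for every $v$, omitting terms with $q_e=0$. This follows from Cauchy–Schwarz over $t$ and (11).
3. $\sum_eq_e=O(s)$. Indeed, $\rho_e^2\ge(w_u+w_v)/s$ gives $1/r_e^{(t)}\le s\rho_e$, and $\sum_e|\Delta_e|\rho_e\le2\sum_e\mu_e\rho_e\le164W$.
4. Each position can be assigned to an endpoint so that every vertex receives total $q$-value $O(k)$. To see this, charge the $t$-th term of $q_e$ to an endpoint $v$ with $w_v\le w_u$ at that time. Then $1/r_e^{(t)}\le2w_u/\rho_e\le4k\rho_{e,v}$, so by (6) each vertex is charged at most $328k$. Assign $e$ to the endpoint that bears at least half of $q_e$.

Let $L=C\gamma^{-2}\log N$. The output $D$ agrees with $\bar\Delta$ on $F$. Every other entry of $\bar\Delta$ is kept independently with probability $\min(1,Lq_e)$, and is divided by that probability if kept.

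By properties 1 and 2, matrix Bernstein applies to $D-\bar\Delta$ with $\beta=500/(\gamma L)$ and $\nu=164/L$. It gives $\|D-\bar\Delta\|\le\gamma/3$ with probability at least $19/20$. Together with (10) and the truncation, this gives $\|R-D\|\le\theta+\gamma$.

By properties 3 and 4 and Chernoff bounds, with probability at least $19/20$ the kept positions number $O(Ls)$ and have load $O(Lk)$. The algorithm has the assignment in hand, and it returns zero if either bound fails. The overall success probability exceeds $3/4$.

**Cost.** We store $\sum_t\Delta^{(t)}$ and $\sum_t\Pi^{(t)}$. Multiplying a vector by $H$ then takes two products with $R$ and $O(|\Omega|+N)$ time. An iteration makes $\tilde O(1/\gamma)$ such multiplications, and its passes over $\Omega$ take $\tilde O(|\Omega|+N)$ time. Over the whole run, step 2 raises each weight $O(p\log N)$ times, and each raise takes time nearly linear in the degree of the vertex in $\Omega$. There are $T=\tilde O(K/\gamma^2)$ iterations, which completes the proof of Lemma 2.1. ∎

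### 2.2 A Second Scheme, with No Condition on the Load

The load of $S$ was used only in (4). If we cap the column weights, we can dispense with it by giving up on a few columns.

**Lemma 2.6.** *Without the assumption on the load of $S$, Lemma 2.1 holds in the following form. The algorithm also returns a set of at most $125s/k$ retired columns, and the error bound holds for $R-D$ restricted to the other columns.*

*Proof.* If $k/s\le1/N$, retire all columns. Otherwise, modify the iteration as follows. When a raise would bring a column weight to $k/s$ or more, set that weight to $k/s$ and retire the column. Steps 1 and 2 skip retired columns from then on.

Let $P$ project onto the columns that are not retired after step 2. Steps 3–5 use $RP$ and $\Delta P$ in place of $R$ and $\Delta$, and they update $Z$ only in unretired columns. Positions in retired columns remain in $\Psi$ and in the sums $c_v$ of their rows. Since $W\le125$, at most $125s/k$ columns retire.

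We check the four claims.

- **Claim 2.2.** All column weights are at most $k/s$, so every $e\in S$ has $\rho_e^2/(w_u+w_v)\le2/s$. The sum in (4) is at most $W+2\le3W$, and the rest of the proof is unchanged.
- **Claim 2.3.** A vertex may appear in $\mathcal U$ one extra time. The bound $\frac14(\log_2(125N)+1)\le\ell/2$ still holds. The conclusion now concerns $\sum_i(R-\Delta^{(i)})P^{(i)}$.
- **Claim 2.4.** A truncated raise in step 1 costs no more than a full one, and a truncated raise in step 2 still does not increase $\Psi+16W$. The bounds (6) hold for all rows and unretired columns, with sums restricted to positions in unretired columns.
- **Claim 2.5.** Only those positions are updated, and $\|(R-D^*)P\|\le\theta$. So (8) and (9) hold with $D^*P$ and $\Delta P$.

Restricting to the columns that never retire gives (10) on those columns. The sampling step applies to them unchanged. ∎

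**Proof of Theorem 1.4.** Compute $\sigma\in[\|A\|,2\|A\|]$ and let $\tau=\epsilon\sigma$. Every submatrix of $A$ has norm at most $\sigma$ and is within $\tau$ of a matrix with at most $s$ non-zeros, all in $\Omega$.

Run the constant-accuracy phases from the proof of Theorem 1.3 on a submatrix, using Lemma 2.6 and dropping the retired columns after each phase. For any target $h>0$, choose $k=\lceil C's\log(2/\epsilon)/h\rceil$ with a large constant $C'$. Then at most $h$ columns retire in total, and the other columns are approximated with error at most $2\tau$ using $\tilde O(s)$ non-zeros.

Apply the same procedure to the transpose of the submatrix formed by the retired columns. What remains unapproximated is a block with at most $h$ rows and $h$ columns. If the original submatrix has at most $E'$ allowed positions, rows and columns in total, the two calls take time $\tilde O(E'(1+s/h))$.

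Now recurse on the remaining block. For a parameter $r\ge2$, use the successive targets
$$h_j=\sqrt E\big/r^{2^{j-1}},\qquad j=1,2,\dots$$
Stop when $h_j\le\sqrt s$, and copy the last block from $A$. It has at most $s$ entries. Since $\sqrt E\le N$, the number of levels is $J=O(\log(2+\log_rN))$.

The first level takes time $\tilde O(E+rs\sqrt E)$. Each later level has $E'=O(h_j^2)$ and $h_j^2/h_{j+1}=\sqrt E$, so it takes time $\tilde O(E+s\sqrt E)$.

The error matrices from the first calls of the $J$ levels occupy disjoint sets of columns, so their sum has norm at most $2\tau\sqrt J$. Those from the second calls occupy disjoint sets of rows and satisfy the same bound. The total error is at most $4\tau\sqrt J$, and the output has $\tilde O(s)$ non-zeros. Taking $r=2$ or $r=\max(2,N^c)$ gives the two statements. ∎

### 2.3 Lower Bound

**Proof of Theorem 1.5.** The positions of $S$ cannot be assigned to endpoints with capacity $k-1$. By Hall's theorem, some vertex set $V'$ spans $d>(k-1)|V'|$ positions of $S$. Let $A$ have independent standard Gaussian entries on these positions, and zeros elsewhere.

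Each product reveals at most $|V'|$ linear functionals of the $d$ entries. Fix the algorithm's random choices, and condition on the answers to at most $(k-1)/2$ products. The component of $A$ orthogonal to the revealed functionals is still a standard Gaussian, in a space of dimension at least $d/2$.

A Gaussian puts no more mass on a shifted ball than on the centered one. Hence the output $B$ satisfies $\|A-B\|_F^2\ge cd$ with probability at least $9/10$, for an absolute constant $c>0$. By Markov's inequality, $\|A\|_F^2\le10d$ with probability at least $9/10$. When both events occur,
$$\|A-B\|\ge\frac{\|A-B\|_F}{\sqrt N}\ge\sqrt{\frac{c}{10N}}\;\|A\| .$$
For $c_0<\sqrt{c/10}$, the algorithm therefore fails with probability at least $4/5$, which is a contradiction. ∎

## 3 Application I: Approximate Matrix Multiplication

**Proof of Theorem 1.6.** Apply Theorem 1.3 to $AB$, with all $n^2$ positions allowed. The products $A(Bx)$ and $B^\top(A^\top y)$ take $O(n^2)$ time each. Both the products and the additional work therefore take time $\tilde O(kn^2/\delta^3)$. ∎

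## 4 Application II: Preconditioning for Ridge Regression

**Proof of Theorem 1.7.** Compute $\nu$ with $\|M\|\le\nu\le1.1\|M\|$. Chebyshev iteration provides a polynomial $f$ of degree $\tilde O(\sqrt\kappa)$ with $|f(x)-1/x|\le1/(100\nu)$ on $[\lambda,\nu]$. The promised sparse matrix is within
$$\frac{1.1}{8\nu}+\frac1{100\nu}\le\frac1{6\nu}$$
of $f(M)$.

Apply Theorem 1.3 to $f(M)$ with all positions allowed, absolute error $\tau=1/(6\nu)$, and $\delta=1/2$. Each product takes time $\tilde O(\sqrt\kappa(\mathsf{nnz}(A)+N))$, which gives the stated preprocessing time. The output $G$ has $\tilde O(s)$ non-zeros and satisfies
$$\|M^{-1}-G\|\le\frac1{4\nu}+\frac1{100\nu}\le\frac1{2\|M\|}.$$
Hence $\|I-M^{1/2}GM^{1/2}\|\le1/2$. Starting from $x=0$, each step $x\leftarrow x+G(A^\top b-Mx)$ at least halves the error in the $M$-norm, and takes time $\tilde O(\mathsf{nnz}(A)+N+s)$. ∎
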